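\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}_1}
\newcommand{\Cb}{\mathcal{C}_b}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\oX}{\overline{X}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\ang}[2]{\langle #1, #2 \rangle}
\newcommand{\sn}[1]{\lVert #1 \rVert_\infty}

\title{A direct proof of the large population limit\\
for the household-workplace \emph{SIR} model}
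\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an \emph{SIR} epidemic spreading through households, workplaces and
the general population. Kubasch proved that the empirical distributions of
household and workplace states converge, as the population grows, to the unique
solution of a measure-valued equation. We give a short proof of this theorem,
with no tightness argument and no identification of limit points. One Lipschitz
estimate is used twice, first to construct the limit and then to compare it with
the stochastic process. The proof applies to any distribution of the infectious
period and dispenses with the additional tail and non-concentration assumptions
on the initial states. For exponential infectious periods, the same construction
gives the reduction to a finite system of differential equations.
\end{abstract}

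\section{Introduction}

Much of the transmission of an infectious disease takes place in small groups
whose members meet every day. The household-workplace model \cite{BN,PFF}
accounts for this by placing each individual in two such groups, while also
allowing contacts across the whole population. We refer to \cite{BBN} for recent
results on the probability and size of a major outbreak. Here we are concerned
with the course of the epidemic over time.

Its large population limit was obtained by Kubasch \cite{Kub}. She describes a
group by its size, its number of susceptibles and the remaining infectious
periods of its other members, and shows that the empirical distributions of
these types converge to a deterministic limit. Her proof, the only one we know
of, proceeds by compactness. Tightness is shown for the vague topology, using
the criteria of Roelly, Aldous and Rebolledo, and then for the weak topology.
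The limit points are identified through Skorokhod's representation theorem. As
the infection rates are discontinuous functions of the types, this step also
requires an approximation by step functions on rectangles. Finally, the limiting
equation is shown to have at most one solution.
\smallskip

For other models, compactness can be avoided. With finitely many types, Kurtz
\cite{Kur} subtracts the deterministic equation from the stochastic one and
applies Gronwall's lemma. Barbour and Luczak \cite{BL} do so for countably many
types, after writing both equations in mild form. For epidemics with varying
infectivity, Forien, Pang and Pardoux \cite{FPP} replace tightness by a coupling
with independent McKean--Vlasov processes. In the household-workplace model, the
obstacle to Kurtz's argument is the choice of a distance. The drift is Lipschitz
in total variation, but the empirical measures generally do not converge in that
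sense. They do converge weakly, but the drift is not weakly continuous.
\smallskip

In this paper, we measure the error between the empirical distribution
$\zeta^K_t$ and its proposed limit $\eta_t$ by
\begin{equation}\label{eq:idea}
 \sup_{f\text{ continuous},\ \sn{f}\le1}\ \limsup_{K\to\infty}\
 \E\,|\ang{\zeta^K_t-\eta_t}{f}|,
\end{equation}
where $K$ is the population size. Since the supremum is taken last, weak
convergence makes this quantity vanish at time zero, and the noise need only be
estimated for one test function at a time. Since no modulus of continuity is
imposed on $f$, it also controls functions whose discontinuities lie in a closed
$\eta_t$-null set. By Fubini's theorem, the infection rates are of this kind for
almost every $t$. A Gronwall estimate then shows that \eqref{eq:idea} is zero.

The individual ingredients are known. The comparison of mild equations follows
\cite{Kur,BL}. Taking the supremum over test functions outside the expectation
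is customary for particle filters, see for instance \cite{RvH}. Test functions
transported along the deterministic flow, together with a total variation
estimate, already give uniqueness in \cite[Proposition~4.2]{Kub}. We also use the
classical uniformization of jump processes, the cutoff from the proof of the
portmanteau theorem, and P\'olya's argument for the uniform convergence of
monotone functions. Our contribution is to observe that, with the quantity
\eqref{eq:idea}, the estimate behind uniqueness proves the entire limit theorem.
No result of \cite{Kub} is assumed.
\bigskip

We recall the model in Section~\ref{sec:model} and state the two theorems in
Section~\ref{sec:results}. They are proved in Section~\ref{sec:proofs}.
\bigskip

We end this introduction with some notation. For a separable metric space $E$,
the set $\M_1(E)$ of Borel probability measures carries the weak topology. We
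write $\ang{\mu}{f}=\int f\,d\mu$ and
$\|\mu\|_{TV}=\sup_{\sn{f}\le1}|\ang{\mu}{f}|$, all test functions being Borel.
The space $\Cb$ consists of bounded continuous real functions, and $\Cb^1$ of
those which also have bounded continuous first derivatives. The weak topology on
$\M_1(E)$ is generated by the distance
\[
 \dBL(\mu,\tilde\mu)=\sup\{|\ang{\mu-\tilde\mu}{f}|:
 \sn{f}\le1,\ f\text{ is $1$-Lipschitz}\},
\]
see \cite[Theorem~8.3.2]{Bog}. Throughout, $0/0=0$.

\section{Presentation of the model}\label{sec:model}

\subsection{General presentation}

A population of size $K$ is divided into $K_H$ households, and also into $K_W$
workplaces. Both kinds of group are called \emph{structures}, and their sizes lie
between $1$ and a fixed integer $N$. In particular $K_X\ge K/N$ for
$X\in\{H,W\}$. We denote by $\oX$ the element of $\{H,W\}$ other than $X$.

An infected individual transmits the disease to each susceptible of its household
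at rate $\lambda_H$, to each susceptible of its workplace at rate $\lambda_W$,
and to each susceptible of the population at rate $\beta_G/K$. Infectious periods
are independent with common law $\nu$, and are followed by permanent immunity.
Here $\nu$ is any probability measure on $\R_+$.

\subsection{The process of household and workplace types}

Following \cite{Kub}, the \emph{type} of a structure is an element of
\[
 E=\{(n,s,\tau)\in\mathbb{Z}^2\times\R^N:\ 1\le n\le N,\ 0\le s\le n,\
 \tau_j=0\text{ for }j>n-s\},
\]
which we equip with the supremum distance. The size of the structure is $n$, and
$s$ of its members are susceptible. The \emph{clocks} $\tau_1,\dots,\tau_{n-s}$
are the remaining infectious periods of the others, who are infectious as long as
their clock is positive. For $x=(n,s,\tau)$, let
\[
 \bn(x)=n,\qquad \bs(x)=s,\qquad \bi(x)=\#\{j:\tau_j>0\}.
\]
With $(e_j)$ the canonical basis of $\R^N$, the passage of time and the infection
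of a member with infectious period $\sigma$ are described by
\[
 \Psi_t(x)=\Big(n,s,\tau-t\sum_{j=1}^{n-s}e_j\Big),\qquad
 \mathfrak{j}(x,\sigma)=(n,s-1,\tau+\sigma e_{n-s+1}).
\]
We set $\mathfrak{j}(x,\sigma)=x$ if $s=0$, and
$Jf(x)=\int f(\mathfrak{j}(x,\sigma))\,\nu(d\sigma)$. By dominated convergence,
$J$ maps $\Cb(E)$ to itself.

Let $x^X_k(t)$ be the type at time $t$ of the $k$-th structure of layer $X$, and
let $s^X_k=\bs(x^X_k)$ and $i^X_k=\bi(x^X_k)$. The initial types may be random.
As both layers describe the same population, the sizes in each layer add up to
$K$, and the number of susceptibles $S^K=\sum_k s^X_k$ does not depend on $X$.
Let $I^K=\sum_k i^H_k$.

Between infections, all types follow the flow $\Psi$. An individual belonging to
household $k$ and workplace $\ell$ is infected at rate
\begin{equation}\label{eq:pair}
 q_{k\ell}=\lambda_H s^H_k i^H_k\,\frac{s^W_\ell}{S^K}
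 +\lambda_W s^W_\ell i^W_\ell\,\frac{s^H_k}{S^K}
 +\frac{\beta_G}{K}S^KI^K\,\frac{s^H_k}{S^K}\,\frac{s^W_\ell}{S^K}.
\end{equation}
More precisely, we attach to the pairs $(k,\ell)$ independent Poisson measures on
$\R_+^3$ of intensity $dt\,d\theta\,\nu(d\sigma)$, independent of the initial
types. At each atom $(t,\theta,\sigma)$ with $\theta<q_{k\ell}(t-)$, the map
$\mathfrak{j}(\cdot,\sigma)$ is applied to both $x^H_k$ and $x^W_\ell$. Each
infection removes one susceptible from each layer. Thus there are at most $K$
infections, and the process and $S^K$ are well defined at all times. We study
\[
 \zeta^K_t=(\zeta^{H|K}_t,\zeta^{W|K}_t)\in\MM:=\M_1(E)^2,\qquad
 \zeta^{X|K}_t=\frac1{K_X}\sum_{k=1}^{K_X}\delta_{x^X_k(t)}.
\]
This has the law of the process of \cite[Proposition~2.1]{Kub}, where the three
terms of \eqref{eq:pair} are driven by separate Poisson measures.

For $\mu=(\mu^H,\mu^W)\in\MM$, define a number $\Lambda^X(\mu)$ and a function
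$r^X_\mu$ on $E$ by
\[
 \Lambda^X(\mu)=\lambda_{\oX}\frac{\ang{\mu^{\oX}}{\bs\bi}}{\ang{\mu^{\oX}}{\bs}}
 +\beta_G\frac{\ang{\mu^H}{\bi}}{\ang{\mu^H}{\bn}},\qquad
 r^X_\mu=\bs\,\big(\lambda_X\bi+\Lambda^X(\mu)\big).
\]
Summing \eqref{eq:pair} over $\ell$, or over $k$, shows that a structure of layer
$X$ and type $x$ undergoes an infection at rate $r^X_{\zeta^K_t}(x)$. Both
$\Lambda^X(\mu)$ and $r^X_\mu$ take values in $[0,c]$, where
\[
 c=N(N\lambda_H+N\lambda_W+\beta_G).
\]

\section{Main results}\label{sec:results}

\subsection{Large population approximation}

By a \emph{path} we mean a family $(\mu_t)$ in $\MM$ such that
$t\mapsto\mu^X_t(B)$ is Borel for each $X$ and each Borel set $B$. For
$f\in\Cb^1(\R_+\times E)$, write $f_t=f(t,\cdot)$ and let
\[
 \A f_t(x)=\frac{d}{dh}\Big|_{h=0}f_{t+h}(\Psi_h x)
 =\partial_tf(t,x)-\sum_{j=1}^{n-s}\partial_{\tau_j}f(t,x).
\]

\begin{theorem}\label{thm:main}
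Assume that $\zeta^K_0$ converges in law to an element $\eta_0$ of $\MM$ with
$\ang{\eta^X_0}{\bs}>0$ for $X\in\{H,W\}$. There is a unique path
$(\eta_t)_{t\ge0}$ starting from $\eta_0$ such that, for all $X\in\{H,W\}$,
$t\ge0$ and $f\in\Cb^1(\R_+\times E)$,
\begin{equation}\label{eq:limit}
\begin{aligned}
 \ang{\eta^X_t}{f_t}={}&\ang{\eta^X_0}{f_0}+\int_0^t\ang{\eta^X_u}{\A f_u}\,du
 +\lambda_X\int_0^t\ang{\eta^X_u}{\bs\bi(Jf_u-f_u)}\,du\\
 &+\int_0^t\Big(\lambda_{\oX}
 \frac{\ang{\eta^{\oX}_u}{\bs\bi}}{\ang{\eta^{\oX}_u}{\bs}}
 +\beta_G\frac{\ang{\eta^H_u}{\bi}}{\ang{\eta^H_0}{\bn}}\Big)
 \ang{\eta^X_u}{\bs(Jf_u-f_u)}\,du.
\end{aligned}
\end{equation}
This path is weakly continuous and, for all $X$ and $T>0$,
\begin{equation}\label{eq:uniform}
 \sup_{t\le T}\dBL(\zeta^{X|K}_t,\eta^X_t)\xrightarrow[K\to\infty]{}0
 \quad\text{in probability}.
\end{equation}
In particular, $\zeta^K$ converges to $\eta$ in the Skorokhod space
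$\D(\R_+,\M_1(E))^2$.
\end{theorem}

\begin{remark}
This statement contains \cite[Theorem~3.2]{Kub}. There, $\nu$ is absolutely
continuous, the initial clocks satisfy uniform tail and non-concentration bounds
\cite[Assumption~3.1]{Kub}, and the structure sizes come from a fixed realization
of a sequence of random partitions. None of these hypotheses is needed below.
\end{remark}

\subsection{Reduction to a dynamical system}

Suppose that $\nu$ is exponential with parameter $\gamma$. Let $\tau^+$ be the
list of the positive clocks of a type, in the order of their indices. We call a
finite measure $\rho$ on $E$ \emph{memoryless} if, for all $S\ge0$, $I\ge1$ and
Borel sets $B\subset(0,\infty)^I$,
\begin{equation}\label{eq:memoryless}
 \rho(\bs=S,\ \bi=I,\ \tau^+\in B)=\rho(\bs=S,\ \bi=I)\,\nu^{\otimes I}(B).
\end{equation}
Let $m_X=\ang{\eta^X_0}{\bn}$ and $n^X_{S,I}(t)=\eta^X_t(\bs=S,\bi=I)$, so that
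$n^X_{S,I}=0$ when $I<0$ or $S+I>N$. Finally, let
$\mathbb{S}=\{(S,I):S\ge1,\ I\ge0,\ 2\le S+I\le N\}$.

\begin{theorem}\label{thm:ode}
Assume that, for both values of $X$, the measure $\eta^X_0$ is memoryless with
$\ang{\eta^X_0}{\bs}=m_X\varepsilon_s>0$ and
$\ang{\eta^X_0}{\bi}=m_X\varepsilon_i$. Let $\eta$ solve \eqref{eq:limit}. Then
$s(t)=\ang{\eta^X_t}{\bs}/m_X$ and $i(t)=\ang{\eta^X_t}{\bi}/m_X$ do not depend
on $X$. Together with the functions $n^X_{S,I}$, for $X\in\{H,W\}$ and
$(S,I)\in\mathbb{S}$, they form the unique solution with their initial values of
\begin{equation}\label{eq:ode}
\begin{aligned}
 s'&=-(a_H+a_W+\beta_G\,i\,s),\qquad i'=-s'-\gamma i,\\
 (n^X_{S,I})'&=-(r^X_{S,I}+\gamma I)\,n^X_{S,I}+\gamma(I+1)\,n^X_{S,I+1}
 +r^X_{S+1,I-1}\,n^X_{S+1,I-1},
\end{aligned}
\end{equation}
where
\[
 a_X=\frac{\lambda_X}{m_X}\sum_{(S,I)\in\mathbb{S}}SI\,n^X_{S,I},\qquad
 r^X_{S,I}=S\Big(\lambda_XI+\frac{a_{\oX}}{s}+\beta_G\,i\Big).
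\]
\end{theorem}

This contains \cite[Theorem~3.4]{Kub}, in which the initially infected receive
independent clocks of law $\nu$ and the initially recovered receive the clock
$0$.

\section{Proofs}\label{sec:proofs}

Both proofs rest on a fixed point form of Equation~\eqref{eq:limit}. To make all
of its terms nonnegative, we let each structure jump at the constant rate $c$,
with some jumps leaving its type unchanged. For $t\ge0$, $\mu\in\MM$ and bounded
$f$, we therefore set
\[
 P_tf=\e^{-ct}f\circ\Psi_t,\qquad
 \ang{Q^X(\mu)}{f}=\ang{\mu^X}{r^X_\mu Jf+(c-r^X_\mu)f}.
\]
Thus $Q^X(\mu)$ is a nonnegative measure of mass $c$. Given a path $\mu$, define
\begin{equation}\label{eq:Gamma}
 \ang{(\Gamma\mu)^X_t}{f}=\ang{\eta^X_0}{P_tf}
 +\int_0^t\ang{Q^X(\mu_u)}{P_{t-u}f}\,du.
\end{equation}
This is a nonnegative measure of mass $\e^{-ct}+\int_0^tc\,\e^{-c(t-u)}du=1$,
measurable in $t$ by Fubini's theorem. Hence $\Gamma\mu$ is again a path.

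\subsection{Proof of Theorem \ref{thm:main}}

Fix $T>0$ and let $\alpha=\e^{-cT}\min_X\ang{\eta^X_0}{\bs}>0$.

\subsubsection{Existence and uniqueness of the solution}

\begin{lemma}\label{lem:mild}
A path $\eta$ starting from $\eta_0$ solves \eqref{eq:limit} if and only if
$\eta=\Gamma\eta$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:limit} is equivalent to
\begin{equation}\label{eq:weak}
 \ang{\eta^X_t}{f_t}=\ang{\eta^X_0}{f_0}+\int_0^t\ang{Q^X(\eta_u)}{f_u}\,du
 +\int_0^t\ang{\eta^X_u}{\A f_u-cf_u}\,du.
\end{equation}
Indeed, the only difference is that $\ang{\eta^H_u}{\bn}$ replaces
$\ang{\eta^H_0}{\bn}$, and either equation with $f=\bn$ shows that these numbers
are equal.

Assume \eqref{eq:weak}, and fix $t$ and $g\in\Cb^1(E)$. Take
$f_u=\e^{-c(t-u)}g\circ\Psi_{t-u}$, smoothly cut off for $u\ge t+1$. Then
$\A f_u=cf_u$ on $[0,t]$, so $\ang{\eta^X_t}{g}=\ang{(\Gamma\eta)^X_t}{g}$. As
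$\Cb^1(E)$ determines finite measures, $\eta=\Gamma\eta$.

Conversely, assume $\eta=\Gamma\eta$. Let $f\in\Cb^1(\R_+\times E)$ and
$g_v=\A f_v-cf_v$. Differentiating $P_{v-u}f_v$ in $v$ gives
$P_{t-u}f_t=f_u+\int_u^tP_{v-u}g_v\,dv$. We insert this into \eqref{eq:Gamma} and
exchange the integrals:
\[
 \ang{(\Gamma\eta)^X_t}{f_t}=\ang{\eta^X_0}{f_0}
 +\int_0^t\ang{Q^X(\eta_u)}{f_u}\,du+\int_0^t\ang{(\Gamma\eta)^X_v}{g_v}\,dv.
\]
This is \eqref{eq:weak}.
\end{proof}

We now come to the Lipschitz estimate. For $\sn{f}\le1$, let $G_f$ consist of the
seven functions
\[
 \bn,\quad\bs,\quad\bi,\quad\bs\bi,\quad f,\quad\bs(Jf-f),\quad\bs\bi(Jf-f),
\]
each divided by $2N^2$ so that it is bounded by $1$.

\begin{lemma}\label{lem:lip}
There is $L>0$, depending only on $\alpha$, $N$ and the contact rates, with the
following property. If $\mu,\tilde\mu\in\MM$,
$\min_Y\ang{\tilde\mu^Y}{\bs}\ge\alpha$ and $\sn{f}\le1$, then
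\begin{equation}\label{eq:lip}
 |\ang{Q^X(\mu)-Q^X(\tilde\mu)}{f}|\le
 L\sum_{Y\in\{H,W\}}\ \sum_{g\in G_f}|\ang{\mu^Y-\tilde\mu^Y}{g}|.
\end{equation}
\end{lemma}

\begin{proof}
If $0\le a\le Nb$ and $\tilde b\ge\alpha$, then, even when $b=0$,
\[
 \Big|\frac ab-\frac{\tilde a}{\tilde b}\Big|
 =\frac{|(a-\tilde a)+(a/b)(\tilde b-b)|}{\tilde b}
 \le\frac{|a-\tilde a|+N|b-\tilde b|}{\alpha}.
\]
As $\bn\ge\bs$, this applies to both ratios in $\Lambda^X$. Hence
$|\Lambda^X(\mu)-\Lambda^X(\tilde\mu)|$ satisfies a bound of the form
\eqref{eq:lip}. The claim follows from the identity
\[
 \ang{Q^X(\mu)}{f}=c\ang{\mu^X}{f}+\lambda_X\ang{\mu^X}{\bs\bi(Jf-f)}
 +\Lambda^X(\mu)\,\ang{\mu^X}{\bs(Jf-f)},
\]
since the two factors of the last term are bounded by $c$ and $2N$.
\end{proof}

The sum in \eqref{eq:lip} has $14$ terms. We set $\kappa=56L$, so that
\begin{equation}\label{eq:weight}
 14L\int_0^t\e^{\kappa u}\,du\le\tfrac14\,\e^{\kappa t}.
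\end{equation}

\begin{prop}\label{prop:exist}
Exactly one path $\eta$ starting from $\eta_0$ solves \eqref{eq:limit}. It
satisfies $\ang{\eta^X_t}{\bs}\ge\alpha$ for $t\le T$. At each time, it is the
limit in total variation of the iterates of $\Gamma$ applied to the constant path
$\eta_0$.
\end{prop}

\begin{proof}
Let $\mathcal{X}$ be the set of paths on $[0,T]$ such that
$\ang{\mu^X_t}{\bs}\ge\alpha$ for all $X$ and $t$. It contains the constant path
$\eta_0$, and it is complete for the distance
\[
 \max_X\ \sup_{t\le T}\ \e^{-\kappa t}\|\mu^X_t-\tilde\mu^X_t\|_{TV}.
\]
For any path $\mu$, dropping the integral in \eqref{eq:Gamma} gives
$\ang{(\Gamma\mu)^X_t}{\bs}\ge\e^{-ct}\ang{\eta^X_0}{\bs}\ge\alpha$. So $\Gamma$
maps every path into $\mathcal{X}$, and all its fixed points lie there. By
\eqref{eq:lip}, applied to $P_{t-u}f$, and by \eqref{eq:weight}, $\Gamma$ is a
contraction of $\mathcal{X}$ with ratio $1/4$. Banach's fixed point theorem and
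Lemma~\ref{lem:mild} prove the result on $[0,T]$. By uniqueness, the solutions
obtained for different values of $T$ agree.
\end{proof}

\subsubsection{Convergence at fixed times}

The stochastic process satisfies the same fixed point equation, up to a small
error.

\begin{lemma}\label{lem:noise}
For $t\ge0$ and $\sn{f}\le1$,
\begin{equation}\label{eq:noise}
 \ang{\zeta^{X|K}_t}{f}=\ang{\zeta^{X|K}_0}{P_tf}
 +\int_0^t\ang{Q^X(\zeta^K_u)}{P_{t-u}f}\,du+M,
 \qquad\text{with }\ \E[M^2]\le\frac{4cNt}{K}.
\end{equation}
\end{lemma}

\begin{proof}
For $u\le t$, let $f_u=P_{t-u}f$ and $V_u=\ang{\zeta^{X|K}_u}{f_u}$. Since
$f_{u+h}(\Psi_hx)=\e^{ch}f_u(x)$, we have $V'=cV$ between infections, whatever
the regularity of $f$. An infection with period $\sigma$ in a structure of type
$x$ changes $V$ by $(f_u(\mathfrak{j}(x,\sigma))-f_u(x))/K_X$. Compensating the
Poisson measures, we obtain
\[
 V_t=V_0+\int_0^t\ang{\zeta^{X|K}_u}{cf_u+r^X_{\zeta^K_u}(Jf_u-f_u)}\,du+M,
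\]
which is the stated identity. The second moment of the compensated Poisson
integral $M$ equals the expected integral of the squared jumps against the
intensity \cite[Section~II.3]{IW}. The jumps are bounded by $2/K_X$ and their
total rate by $cK_X$. Thus $\E[M^2]\le4ct/K_X\le4cNt/K$.
\end{proof}

For a bounded function $g$, define
\[
 \Delta^X_t(g)=\limsup_{K\to\infty}\E\,|\ang{\zeta^{X|K}_t-\eta^X_t}{g}|,\qquad
 D(t)=\max_X\ \sup_{f\in\Cb(E),\ \sn{f}\le1}\Delta^X_t(f).
\]
Then $\Delta^X_t$ is subadditive and $D\le2$. Moreover $D(0)=0$, because each
$\ang{\zeta^{X|K}_0-\eta^X_0}{f}$ with $f\in\Cb(E)$ is bounded and tends to $0$
in law.

The function $\bi$ is continuous outside the closed set $Z$ of types having a
clock equal to zero,
\[
 Z=\{(n,s,\tau)\in E:\ \tau_j=0\text{ for some }j\le n-s\}.
\]
The next lemma deals with these discontinuities.

\begin{lemma}\label{lem:cutoff}
For Lebesgue-almost every $t$, the inequality $\Delta^X_t(g)\le2D(t)$ holds for
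both values of $X$ and all functions $g$ which are continuous outside $Z$ and
satisfy $\sn{g}\le1$.
\end{lemma}

\begin{proof}
For each $x$, there are at most $N$ times $t$ at which $\Psi_t(x)\in Z$. The
function $U=\int_0^\infty P_t\mathbf{1}_Z\,dt$ therefore vanishes everywhere. As
$\eta=\Gamma\eta$, Fubini's theorem gives
\[
 \int_0^\infty\eta^X_t(Z)\,dt
 =\ang{\eta^X_0}{U}+\int_0^\infty\ang{Q^X(\eta_u)}{U}\,du=0.
\]
So $\eta^H_t(Z)=\eta^W_t(Z)=0$ for almost every $t$. Fix such a $t$.

The continuous functions $\chi_p=(1-p\operatorname{dist}(\cdot,Z))_+$ decrease to
$\mathbf{1}_Z$ as $p\to\infty$. The function $g(1-\chi_p)$ is continuous on all
of $E$, since $g$ is bounded and $1-\chi_p$ vanishes on $Z$. For the remaining
part of $g$,
\[
 |\ang{\zeta^{X|K}_t-\eta^X_t}{g\chi_p}|\le\ang{\zeta^{X|K}_t+\eta^X_t}{\chi_p}
 \le|\ang{\zeta^{X|K}_t-\eta^X_t}{\chi_p}|+2\ang{\eta^X_t}{\chi_p}.
\]
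Hence $\Delta^X_t(g)\le2D(t)+2\ang{\eta^X_t}{\chi_p}$, and we let $p\to\infty$.
\end{proof}

\begin{prop}\label{prop:fixed}
For all $X$ and $t\le T$, $\zeta^{X|K}_t$ converges to $\eta^X_t$ in probability
in $\M_1(E)$.
\end{prop}

\begin{proof}
Let $\Theta=\sup_{t\le T}\e^{-\kappa t}D(t)\le2$. Take $t\le T$ and $f\in\Cb(E)$
with $\sn{f}\le1$, and subtract the equation $\eta=\Gamma\eta$ from
\eqref{eq:noise}. The difference of the initial terms tends to $0$ in $L^1$
because $D(0)=0$, and $M$ tends to $0$ in $L^2$. Fatou's lemma, for integrands
bounded by $2c$, yields
\[
 \Delta^X_t(f)\le\int_0^t\limsup_{K\to\infty}
 \E\,|\ang{Q^X(\zeta^K_u)-Q^X(\eta_u)}{P_{t-u}f}|\,du.
\]
Apply Lemma~\ref{lem:lip} with $\mu=\zeta^K_u$ and $\tilde\mu=\eta_u$. As
$P_{t-u}f$ is continuous, every element of $G_{P_{t-u}f}$ is continuous outside
$Z$. By Lemma~\ref{lem:cutoff}, for almost every $u$ the integrand is at most
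$14L\cdot2D(u)\le14L\cdot2\Theta\e^{\kappa u}$. By \eqref{eq:weight},
\[
 \Delta^X_t(f)\le\tfrac12\,\Theta\,\e^{\kappa t}.
\]
Taking suprema over $f$, $X$ and $t$ gives $\Theta\le\Theta/2$, so $\Theta=0$.

Thus $\ang{\zeta^{X|K}_t}{f}\to\ang{\eta^X_t}{f}$ in probability for every
$f\in\Cb(E)$. This proves the claim, as every weak neighbourhood of $\eta^X_t$
contains one defined by finitely many such functions.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:main}}

It remains to make the convergence uniform in time. We fix $X$ and omit it from
the notation for the measures. Let $u\le t\le T$. A structure with no infection
during $(u,t]$ moves by at most $t-u$ in $E$. Every other structure loses a
susceptible, so the proportion of these is at most
$\ang{\zeta^K_u-\zeta^K_t}{\bs}$. Therefore
\begin{equation}\label{eq:modulus}
 \dBL(\zeta^K_u,\zeta^K_t)\le(t-u)+2\ang{\zeta^K_u-\zeta^K_t}{\bs}.
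\end{equation}
Equation~\eqref{eq:limit} with $f=\bs$ gives
$\ang{\eta_u-\eta_t}{\bs}\le c(t-u)$. Letting $K\to\infty$ in \eqref{eq:modulus},
Proposition~\ref{prop:fixed} shows that $\dBL(\eta_u,\eta_t)\le(1+2c)(t-u)$. In
particular, $\eta$ is weakly continuous.

Now take an integer $p\ge1$, and let $h=T/p$ and $t_k=kh$. The right-hand side of
\eqref{eq:modulus} is nondecreasing in $t$, so the triangle inequality gives
\[
 \sup_{t\le T}\dBL(\zeta^K_t,\eta_t)\le\max_{0\le k<p}
 \Big(h+2\ang{\zeta^K_{t_k}-\zeta^K_{t_{k+1}}}{\bs}
 +\dBL(\zeta^K_{t_k},\eta_{t_k})+(1+2c)h\Big).
\]
By Proposition~\ref{prop:fixed}, the right-hand side converges in probability to
a constant which is at most $2(1+2c)T/p$. As $p$ is arbitrary,
\eqref{eq:uniform} follows. Locally uniform convergence implies convergence in
the Skorokhod topology, so the theorem is proved.\qed

\subsection{Proof of Theorem \ref{thm:ode}}

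We now work under the assumptions of Theorem~\ref{thm:ode}.

\subsubsection{A property of the limiting measure}

As in \cite[Proposition~4.12]{Kub}, the point is that the positive clocks remain
independent and exponential. Here this is inherited from the iterates of
$\Gamma$.

\begin{lemma}\label{lem:memoryless}
For all $X$ and $t\ge0$, the measures $\eta^X_t$ and $Q^X(\eta_t)$ are memoryless.
\end{lemma}

\begin{proof}
Condition \eqref{eq:memoryless} is linear in $\rho$. It is preserved by sums, by
integration over a parameter, by limits in total variation, and by multiplication
by a nonnegative function of $(\bs,\bi)$. It is preserved by an infection, which
appends an independent variable of law $\nu$ to $\tau^+$. It is also preserved by
taking the image under $\Psi_t$ for $t\ge0$. Indeed, given which of $I$
independent variables of law $\nu$ exceed $t$, their excesses over $t$ are
independent with law $\nu$.

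The maps $Q^X$ and $\Gamma$ are composed of these operations, and $\eta^X_0$ is
memoryless. The lemma follows from the last assertion of
Proposition~\ref{prop:exist}.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:ode}}

On the finite set $\mathbb{T}=\{(S,I):S,I\ge0,\ S+I\le N\}$, let $R$ be the
generator of the Markov chain which jumps from $(S,I)$ to $(S,I-1)$ at rate
$\gamma I$. For a measure $\rho$ on $E$, let $[\rho]$ be its image under
$(\bs,\bi)$, seen as a row vector indexed by $\mathbb{T}$. If $\rho$ is
memoryless, its positive clocks expire independently at rate $\gamma$ along the
flow, so $[\rho\circ\Psi_t^{-1}]=[\rho]\,\e^{tR}$. By Lemma~\ref{lem:memoryless}
and the equation $\eta=\Gamma\eta$, the vector $n^X(t)=[\eta^X_t]$ satisfies
\[
 n^X(t)=n^X(0)\,\e^{t(R-c)}+\int_0^t[Q^X(\eta_u)]\,\e^{(t-u)(R-c)}\,du.
\]
In particular $n^H$ and $n^W$ are continuous. So is $t\mapsto\Lambda^X(\eta_t)$,
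as $\ang{\eta^{\oX}_t}{\bs}>0$ and $\ang{\eta^H_t}{\bn}=m_H$. Put, for the
moment, $r^X_{S,I}=S(\lambda_XI+\Lambda^X(\eta_t))$. By definition of $Q^X$,
\[
 [Q^X(\eta_t)]_{S,I}=(c-r^X_{S,I})\,n^X_{S,I}+r^X_{S+1,I-1}\,n^X_{S+1,I-1},
\]
which is continuous in $t$. We may therefore differentiate, and we find
$(n^X)'=n^X(R-c)+[Q^X(\eta_t)]$. This is the second line of \eqref{eq:ode}, for
all $(S,I)\in\mathbb{T}$.

Multiply that line by $S/m_X$, or by $I/m_X$, and sum over $\mathbb{T}$. The
functions $s_X=\ang{\eta^X_t}{\bs}/m_X$ and $i_X=\ang{\eta^X_t}{\bi}/m_X$ then
satisfy
\[
 s_X'=-b\,s_X,\qquad i_X'=b\,s_X-\gamma i_X,\qquad\text{where}\quad
 b(t)=\sum_{Y\in\{H,W\}}\lambda_Y
 \frac{\ang{\eta^Y_t}{\bs\bi}}{\ang{\eta^Y_t}{\bs}}
 +\beta_G\frac{\ang{\eta^H_t}{\bi}}{m_H}.
\]
Regarding $b$ as a given continuous function, $(s_H,i_H)$ and $(s_W,i_W)$ solve
the same linear system from the same point $(\varepsilon_s,\varepsilon_i)$. They
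are thus equal, and we call their common value $(s,i)$.

Every $(S,I)\in\mathbb{T}$ with $SI>0$ lies in $\mathbb{S}$. Hence
$b=(a_H+a_W)/s+\beta_Gi$ and $\Lambda^X(\eta_t)=a_{\oX}/s+\beta_Gi$, which gives
\eqref{eq:ode} with the stated coefficients. The system is closed: if
$(S,I)\in\mathbb{S}$, then $(S,I+1)$ and $(S+1,I-1)$ lie in $\mathbb{S}$ whenever
they lie in $\mathbb{T}$. Finally, its vector field is smooth on the open set
$\{s>0\}$, which our solution never leaves. Uniqueness follows from the
Cauchy--Lipschitz theorem.\qed

\section*{Discussion}

Each infection changes a household and a workplace at once, and gives them the
same clock. This dependence does not enter the proof. Lemma~\ref{lem:noise}
concerns one layer at a time, and convergence of each layer to a deterministic
limit implies joint convergence. Likewise, $\nu$ needs no density, because the
rates are integrated over time and each clock equals zero at one instant at most.
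Constant infectious periods are thus covered.
\smallskip

The same estimates give an error bound at fixed $K$. Let
\[
 \epsilon_K(t)=\max_X\ \sup_{\sn{f}\le1}\E\,|\ang{\zeta^{X|K}_t-\eta^X_t}{f}|,
 \qquad \Theta_K=\sup_{t\le T}\e^{-\kappa t}\epsilon_K(t),
\]
where $f$ now ranges over Borel functions. Lemmas~\ref{lem:lip}
and~\ref{lem:noise}, with \eqref{eq:weight}, give
$\Theta_K\le\epsilon_K(0)+2\sqrt{cNT/K}+\Theta_K/4$. Consequently
\[
 \sup_{t\le T}\epsilon_K(t)\le
 \tfrac43\,\e^{\kappa T}\Big(\epsilon_K(0)+2\sqrt{cNT/K}\Big),
\]
so an initial error of order $K^{-1/2}$ in this sense keeps that order on bounded
time intervals. The constant grows rapidly with $T$, and the bound gives no
information on the time scale $\log K$ of an outbreak started by a single
individual.

\begin{thebibliography}{99}

\bibitem{BBN} F.~Ball, T.~Britton and P.~Neal.
An epidemic model on a network having two group structures with tunable overlap.
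arXiv:2410.06696, 2024.

\bibitem{BN} F.~Ball and P.~Neal.
A general model for stochastic SIR epidemics with two levels of mixing.
\emph{Math. Biosci.} 180 (2002), 73--102.

\bibitem{BL} A.~D.~Barbour and M.~J.~Luczak.
A law of large numbers approximation for Markov population processes with
countably many types.
\emph{Probab. Theory Related Fields} 153 (2012), 727--757. arXiv:1001.0044.

\bibitem{Bog} V.~I.~Bogachev.
\emph{Measure Theory}, Volume II. Springer, 2007.

\bibitem{FPP} R.~Forien, G.~Pang and \'E.~Pardoux.
Multi-patch multi-group epidemic model with varying infectivity.
arXiv:2111.06231, 2021.

\bibitem{IW} N.~Ikeda and S.~Watanabe.
\emph{Stochastic Differential Equations and Diffusion Processes}, second edition.
North-Holland, 1989.

\bibitem{Kub} M.~Kubasch.
Large population limit for a multilayer SIR model including households and
workplaces. arXiv:2305.17064, 2023. Statement numbers refer to the version dated
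28 May 2026.

\bibitem{Kur} T.~G.~Kurtz.
Solutions of ordinary differential equations as limits of pure jump Markov
processes. \emph{J. Appl. Probab.} 7 (1970), 49--58.

\bibitem{PFF} L.~Pellis, N.~M.~Ferguson and C.~Fraser.
Threshold parameters for a model of epidemic spread among households and
workplaces. \emph{J. R. Soc. Interface} 6 (2009), 979--987.

\bibitem{RvH} P.~Rebeschini and R.~van Handel.
Can local particle filters beat the curse of dimensionality?
\emph{Ann. Appl. Probab.} 25 (2015), 2809--2866.

\end{thebibliography}

\end{document}
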